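\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\id}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Exact p-values for testing mean and variance\\ from any number of observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Jiao and Wang constructed sharp p-variables from one observation for a bound on the mean and the variance, alone or combined with symmetry, unimodality, or both. We extend these four results to the sum of any number $n$ of observations. For independent data we find the smallest p-variable at all levels below a constant that does not depend on $n$. The constant is $0.1$ without shape information, $0.05$ under symmetry, and an unspecified positive number in the two unimodal cases. For dependent data we find the smallest p-variable at all levels without shape information and up to level $0.01$ under symmetry, and we find its sharp leading constant under unimodality. For one observation, we decide which of the four original p-variables are the smallest, and we list all admissible increasing e-variables for two of the hypotheses.
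\end{abstract}

\section{Introduction}

The usual test statistic for a mean is the sum of the observations. If the null hypothesis only bounds means and variances, the exact p-value of the sum is the largest tail probability allowed by those bounds. For one observation this is Cantelli's bound. For $n$ observations it is a nonlinear extremal problem, because the law of a sum cannot be chosen freely.

Fan, Jiao and Wang \cite{FJW} study a bound on mean and variance under four shape conditions: none, symmetry, unimodality, and both. Their Theorems 1--4 give p-variables and e-variables that are sharp for one observation. In the tail, the three shape conditions multiply Cantelli's p-value by about $1/2$, $4/9$ and $2/9$. For $n$ independent observations, their batch method treats the sum as a single observation. This is valid, but it is not sharp, and it discards unimodality. They also ask whether their one-observation p-variables are the smallest possible.

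Our main results, Theorems \ref{th:ind}--\ref{th:indU}, give the exact worst-case tail of a sum of $n$ independent observations under each of the four hypotheses. They hold for every $n$ and all small levels. For example, for independent centred variables with variances at most one,
\[
\sup \p(X_1+\dots+X_n\ge x)=1-(1+b^{-2})^{-n},\qquad\text{where } b>0 \text{ solves } b-\frac{n-1}{b}=x,
\]
whenever the right side is at most $0.1$. Theorems \ref{th:dep} and \ref{th:depS} and Proposition \ref{prop:asy} treat dependent data, for which the constraints are conditional on the past. Our results do not cover all levels, except in Theorem \ref{th:dep}. Section \ref{sec:disc} shows that some restriction is necessary and says what remains open.

The closest probabilistic work concerns nonnegative variables with given means. The case $n=2$ goes back to \cite{BRZ,HS}. Samuels \cite{Sam} conjectured the answer for all $n$, Ling \cite{Ling} recently proved the conjecture, and Chi, Sun and Wang \cite{CSW} treat the identically distributed problem. Our variables are unbounded in both directions, so these results do not apply directly. Theorem \ref{th:ind} is a variance analogue of Samuels' inequality. Other bounds for independent sums with given variances, also involving two-point laws of a common range, appear in \cite{LP}. For martingales, Marshall \cite{Mar} proved the maximal form of Cantelli's inequality, and exact bounds for bounded increments are studied in \cite{Dz}. Larsson, Ramdas and Ruf \cite{LRR} describe all e-variables for hypotheses given by linear constraints, and Clerico \cite{Cl} describes the corresponding e-processes. These descriptions do not evaluate the tail of a sum. To our knowledge, Theorems \ref{th:ind}--\ref{th:indU} and \ref{th:depS} are new.

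Section \ref{sec:set} fixes notation. Section \ref{sec:one} treats one observation, and Section \ref{sec:n} contains the main results. Section \ref{sec:disc} discusses their limits. All proofs are in Section \ref{sec:proofs}.

\section{General setting}\label{sec:set}

\subsection{Hypotheses to test}

We observe $X_1,\dots,X_n$ and write $S_k=X_1+\dots+X_k$ and $\mathcal F_k=\sigma(X_1,\dots,X_k)$. After standardizing, the basic hypothesis is
\[
H=\{Q:\ \E^Q[X_i\mid\mathcal F_{i-1}]\le0\text{ and }\var^Q(X_i\mid\mathcal F_{i-1})\le1\text{ for all }i\le n\}.
\]
The hypotheses $H_{\rm S}$, $H_{\rm U}$ and $H_{\rm US}$ also require each conditional law to be symmetric about its mean, unimodal, or both. A unimodal law may have an atom at its mode. For $x>0$, put
\[
V_n(x)=\sup_{Q\in H}Q(S_n\ge x),\qquad
I_n(x)=\sup\{Q(S_n\ge x):Q\in H,\ X_1,\dots,X_n\text{ independent}\}.
\]
Superscripts S, U and US denote the same quantities under the shape conditions. All of them equal $1$ for $x\le 0$.

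Two reductions are used throughout. First, subtracting the conditional means increases the sums and preserves variances and shapes. For upper bounds we may therefore assume that these means are zero, keeping the original filtration. Second, replacing $S_n$ by $\max_{k\le n}S_k$ does not change $V_n$ or its variants, because the observations can be set to zero once $x$ is reached.

\subsection{P-variables and e-variables}

A p-variable is a $[0,1]$-valued $P$ with $Q(P\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$ and all $Q$ in the hypothesis. It is \emph{precise at level $\alpha$} if $\sup_QQ(P\le\alpha)=\alpha$. An e-variable is a nonnegative $E$ with $\E^Q[E]\le1$ for all such $Q$. As in \cite{FJW}, p-variables are decreasing functions of the test statistic and e-variables are increasing functions of it. The following standard fact links p-variables to tail bounds.

\begin{lemma}\label{lem:p}
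Let $T$ be a statistic and $g(x)=\sup_QQ(T\ge x)$. Then $g(T)$ is the smallest p-variable that is a decreasing function of $T$. It is precise at every level in the range of $g$.
\end{lemma}

Thus $I_n(S_n)$ and $V_n(S_n)$ are the best p-variables based on the sum, and our task is to compute them.

\section{Best p- and e-variables for one data point}\label{sec:one}

The two short results of this section address the admissibility questions in \cite[Section 3.3]{FJW}. Here $n=1$ and $X=X_1$.

\begin{proposition}\label{prop:one}
For $x>0$,
\begin{align*}
I_1(x)&=\frac1{1+x^2},& I_1^{\rm U}(x)&=\max\Big\{\frac4{9(1+x^2)},\frac{3-x^2}{3(1+x^2)}\Big\},\\
I_1^{\rm S}(x)&=\frac12\min\{1,x^{-2}\},& I_1^{\rm US}(x)&=\frac2{9x^2}\id_{\{x^2\ge4/3\}}+\Big(\frac12-\frac x{2\sqrt3}\Big)\id_{\{x^2<4/3\}}.
\end{align*}
Hence the p-variables of \cite{FJW} for $H$, $H_{\rm U}$ and $H_{\rm US}$ are the smallest ones. The one for $H_{\rm S}$ is not: on $0<X<1$, its value $1/(1+X^2)$ can be lowered to $1/2$.
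\end{proposition}

Call an increasing e-variable \emph{admissible} if no other increasing e-variable dominates it pointwise. We derive the next result from the representation theorem of \cite{LRR}.

\begin{proposition}\label{prop:e}
The admissible increasing e-variables for $H$ are exactly
\[
1-\lambda+\lambda\frac{(X+t)_+^2}{1+t^2},\qquad\lambda\in[0,1],\ t\ge0.
\]
Those for $H_{\rm S}$ are exactly
\[
2\lambda X_+^2+(1-\lambda)(1+\psi(X)),\qquad\lambda\in[0,1],\ \psi\text{ odd and increasing},\ |\psi|\le1.
\]
In both cases, every increasing e-variable is dominated by an admissible one.
\end{proposition}

The bets of \cite{FJW} are the cases $t=0$ and $\psi=0$. The parameter $t$ adds power. Under $\mathrm N(0.3,1)$ we have $\E[X_+^2]<1$, whereas $\E[(X+t)_+^2]>1+t^2$ for any law with mean $\nu>0$ and any $t\ge1/(2\nu)$.

\section{Best p-variables for $n$ data points}\label{sec:n}

\subsection{Independent data}

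We begin without shape information.

\begin{theorem}\label{th:ind}
Let $n\ge1$, $x>0$ and $b=\big(x+\sqrt{x^2+4(n-1)}\big)/2$. Then
\[
I_n(x)=1-(1+b^{-2})^{-n}
\]
whenever the right side is at most $0.1$. The supremum is attained by iid centred variables with values $b$ and $-1/b$.
\end{theorem}

The theorem follows from an inequality that also allows unequal variances. It says that Bernoulli variables are extremal among all real-valued variables with the same first two moments.

\begin{proposition}\label{prop:ber}
Let $Y_1,\dots,Y_n$ be independent real random variables with $\E[Y_i]=p_i\in(0,1/2)$ and $\E[Y_i^2]\le p_i$. If $\sum_ip_i/(1-2p_i)^2\le2/15$, then
\[
\p(Y_1+\dots+Y_n<1)\ge\prod_{i=1}^n(1-p_i).
\]
\end{proposition}

Under symmetry the worst case is a lazy random walk.

\begin{theorem}\label{th:indS}
For $n\ge1$ and $x\ge3\sqrt n$,
\[
I_n^{\rm S}(x)=\frac12-\frac1{2\pi}\int_0^\pi\Big(1-\frac{1-\cos t}{x^2}\Big)^n\d t.
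\]
The supremum is attained by iid variables that equal $\pm x$ with probability $1/(2x^2)$ each and $0$ otherwise.
\end{theorem}

At $x=3\sqrt n$ the right side is at least $\frac1{18}-\frac{1}{216}>0.05$, so all levels up to $0.05$ are covered.

Under unimodality the worst case is again iid, and only one parameter remains to be optimized. Let $T_k(y)$ be the probability that a sum of $k$ independent $\mathrm U[0,1]$ variables is at least $y$.

\begin{theorem}\label{th:indU}
There is an absolute constant $z_0$ such that, for all $n\ge1$ and $x\ge z_0\sqrt n$,
\begin{align*}
I_n^{\rm U}(x)&=\max_{0<q\le1}\sum_{k=1}^n\binom nkq^k(1-q)^{n-k}\,T_k\Big(\frac{nq}2+x\sqrt{\frac q3-\frac{q^2}4}\Big),\\
I_n^{\rm US}(x)&=\max_{0<q\le1}\sum_{k=1}^n\binom nkq^k(1-q)^{n-k}\,T_k\Big(\frac k2+x\sqrt{\frac q{12}}\Big).
\end{align*}
\end{theorem}

These sums are the tail probabilities for iid copies of $\xi U$ and of $\xi(2U-1)$, standardized to mean zero and variance one. Here $\xi$ is Bernoulli$(q)$ and $U\sim\mathrm U[0,1]$ is independent of $\xi$.

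\subsection{Dependent data}

Without shape information, Cantelli's bound is exact at all levels. The upper bound below is Marshall's inequality \cite{Mar}. We add the elementary observation that it is attained within $H$.

\begin{theorem}\label{th:dep}
For all $n\ge1$ and $x>0$, we have $V_n(x)=n/(n+x^2)$.
\end{theorem}

Under conditional symmetry the sum need not be symmetric, and the answer is different from both $n/(2x^2)$ and Theorem \ref{th:indS} for $n\ge2$.

\begin{theorem}\label{th:depS}
Let $c_j=\prod_{l=0}^{j-1}(1-4^{-l}/2)$. For $n\ge1$ and $x\ge7\sqrt n$,
\[
V_n^{\rm S}(x)=\sum_{j=1}^n(-1)^{j-1}\binom nj\frac{c_j}{x^{2j}}.
\]
\end{theorem}

This covers all levels up to $0.01$. The extremal process is bold play in the sense of \cite{DS}: at distance $y>0$ below $x$, it jumps by $\pm y$ with probability $1/(2y^2)$ each.

Finally, the gain from unimodality survives summation and dependence, although a sum of unimodal variables need not be unimodal.

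\begin{proposition}\label{prop:asy}
Put $z=x/\sqrt n$. As $z\to\infty$, uniformly in $n$, both $z^2I_n^{\rm U}(x)$ and $z^2V_n^{\rm U}(x)$ tend to $4/9$, and both $z^2I_n^{\rm US}(x)$ and $z^2V_n^{\rm US}(x)$ tend to $2/9$.
\end{proposition}

Table \ref{tab} compares these results with the batch method of \cite{FJW}. Without unimodality the numerical gain is modest. At level $0.05$ and for large $n$, the critical value of $S_n/\sqrt n$ for independent data falls from $4.36$ to $4.19$, and from $3.16$ to $3.04$ under symmetry. No further reduction is possible.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{P-values at $S_n=x$. The last two columns show leading terms as $x\to\infty$.}\label{tab}
\begin{tabular}{lccc}
\toprule
Shape & Batch method (independent) & Smallest, independent & Smallest, dependent\\
\midrule
None & $\frac n{n+x^2}$ & $\frac n{n+x^2}-\frac{3n(n-1)}{2x^4}$ & $\frac n{n+x^2}$\\
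S & $\frac n{2x^2}$ & $\frac n{2x^2}-\frac{3n(n-1)}{8x^4}$ & $\frac n{2x^2}-\frac{7n(n-1)}{32x^4}$\\
U & $\frac n{n+x^2}$ & $\frac{4n}{9x^2}$ & $\frac{4n}{9x^2}$\\
US & $\frac n{2x^2}$ & $\frac{2n}{9x^2}$ & $\frac{2n}{9x^2}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

One would like Theorems \ref{th:ind} and \ref{th:indS} to hold at all levels up to $1/2$. This is false. For $n=2$ and $x=3/2$, the formula of Theorem \ref{th:ind} gives $0.36$, but centred variables with values $3/4$ and $-4/3$ give $0.4096$. For $n=2$ and $x=2$, the formula of Theorem \ref{th:indS} gives $13/64$, but two random signs give $1/4$. The first example suggests that, for all $x>0$,
\[
I_n(x)=\max\big\{1-(1+b^{-2})^{-n},\ (1+x^2/n^2)^{-n}\big\}.
\]
The second term comes from centred variables with values $x/n$ and $-n/x$. We have not proved this conjecture outside the range of Theorem \ref{th:ind}.

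We have also not computed $z_0$ in Theorem \ref{th:indU}. The exact values of $V_n^{\rm U}$ and $V_n^{\rm US}$, and a description of the admissible e-variables under unimodality, remain open.

\section{Proofs of all results}\label{sec:proofs}

\subsection{One data point}

\begin{proof}[Proof of Lemma \ref{lem:p}]
For each $Q$, the function $x\mapsto Q(T\ge x)$ evaluated at $T$ is a p-variable for $\{Q\}$, and $g(T)$ is no smaller. If $f$ is decreasing and $f(T)$ is a p-variable, then $Q(T\ge x)\le Q(f(T)\le f(x))\le f(x)$, so $g\le f$. If $\alpha=g(x)$, then $\{T\ge x\}\subseteq\{g(T)\le\alpha\}$, which gives precision.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $f$ be one of the stated functions, and assume $x>1$ in the symmetric case. Theorems 1--4 of \cite{FJW} give a p-variable $P$ that is precise at level $f(x)$ and satisfies $\{P\le f(x)\}=\{X\ge x\}$. Hence $\sup_QQ(X\ge x)=f(x)$. In the symmetric case with $0<x\le1$, we have $Q(X\ge x)\le1/2$, with equality for a random sign. Now apply Lemma \ref{lem:p}.
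\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:e}]
We use \cite[Theorem 3.1]{LRR}. If a hypothesis consists of all laws satisfying finitely many constraints $\E[g_j]\le0$, and every point is charged by one of these laws, then every e-variable is dominated by $1+\sum_j\pi_jg_j$ for some $\pi_j\ge0$.

The listed functions are increasing and have expectation at most one under centred null laws, so they are e-variables. It remains to show that they dominate all increasing e-variables $e(X)$, and that none dominates another.

For $H$, the constraints $\pm x$ and $x^2-1$ give either $e\le1$, or $e(x)\le c+\beta(x+t)^2$ with $\beta>0$, $c\ge0$ and $c+\beta(1+t^2)=1$. Monotonicity improves the latter to $e(x)\le c+\beta(x+t)_+^2$. If $t<0$, this is at most $1-\beta+\beta x_+^2$. So $e$ is dominated by a listed function. A listed function equals $1-\beta+\beta(x^2+2tx)$ for $x\ge0$ and $1-\beta(1+t^2)$ near $-\infty$, where $\beta=\lambda/(1+t^2)$. If one dominates another, comparison at $0$ and $+\infty$ shows that the values of $\beta$ agree. If $\beta>0$, comparison at $\pm\infty$ then shows that the values of $t$ agree.

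For $H_{\rm S}$, apply the theorem to $|X|$ and $\bar e(x)=(e(x)+e(-x))/2$. It gives $\bar e(x)\le1-\lambda+\lambda x^2$ with $\lambda\in[0,1]$. Thus $e\le1-\lambda$ on $(-\infty,0]$. Choose an odd increasing $\psi$ with $e=(1-\lambda)(1+\psi)$ on $(-\infty,0)$. The resulting listed function dominates $e$. If one listed function dominates another, their even parts $1-\lambda+\lambda x^2$ are ordered and hence equal, so the functions are equal.
\end{proof}

\subsection{Independent data without unimodality}

We use the following inequality of Bentkus \cite{Ben}; see also \cite{Pin}. Let $Z_i\le1$ be independent, with $\E[Z_i]\le0$ and $\sum_i\E[Z_i^2]\le\rho$, and let $N$ be Poisson with mean $\rho$. Then
\begin{equation}\label{eq:ben}
\E\Big[\Big(\sum_iZ_i+\rho-h\Big)_+^2\Big]\le\E[(N-h)_+^2]\qquad\text{for all }h\in\R.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ber}]
We split according to which variables exceed $1/2$. A quantity $D$ will measure the part of the second moments that is not used by values in $(1/2,1]$.

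Let $q_i=\p(Y_i>1/2)$. Cantelli's inequality gives $1-q_i\ge(1-2p_i)^2$. Let $\nu_i$ be the law of $Y_i$ restricted to $(1/2,\infty)$ and divided by $1-q_i$. Let $W_i$ be independent, each with the law of $Y_i$ given $Y_i\le1/2$. Put
\[
D_i=\frac{p_i}{1-q_i}-\int\min(y^2,1)\d\nu_i,\qquad a_i=\int(1-y^2)_+\d\nu_i.
\]
Since $\min(y^2,1)$ is at most both $y$ and $y^2$ for $y>0$,
\[
\E[W_i]\le D_i,\qquad\E[W_i^2]\le D_i,\qquad\frac{1-p_i}{1-q_i}=1+a_i-D_i.
\]
Write $D=\sum D_i$, $a=\sum a_i$ and $c=\sum_i\int_{(1/2,1]}y^2\d\nu_i$. Then $D+c\le2/15$ and $a\le3c$. Let $R=\sum W_i$ and $R_i=R-W_i$. Keeping only the outcomes in which at most one $Y_i$ exceeds $1/2$, we see that it suffices to prove
\begin{equation}\label{eq:goal}
\p(R<1)+\sum_i\int_{(1/2,1]}\p(R_i<1-y)\,\nu_i(\mathrm dy)\ge\exp(a-D).
\end{equation}

\emph{The first term.} Apply \eqref{eq:ben} to $Z_i=2(W_i-(\E[W_i])_+)$, with $\rho=4D$ and $h=1$. On $\{R\ge1\}$ we have $\sum Z_i+\rho-1\ge1+2D$. Also $\E[(N-1)_+^2]=\rho^2-\rho+1-\exp(-\rho)\le\rho^2/2+\rho^3/6$. Therefore
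\begin{equation}\label{eq:first}
\p(R\ge1)\le\frac{8D^2(1+4D/3)}{(1+2D)^2}\le\frac{8D^2}{1+2D}.
\end{equation}

\emph{The second term.} Let $u=1-y\in[0,1/2]$ and $\zeta=R_i-\E[R_i]+D$. Then $\zeta\ge R_i$ and $\var(\zeta)\le D$. The inequality $\id_{\{\zeta<u\}}\ge3(u-\zeta)-\frac94(u-\zeta)^2$ gives the first bound in
\begin{equation}\label{eq:second}
\p(R_i<u)\ge3(u-D)-\tfrac94\big((u-D)^2+D\big)\ge K(1-y^2)-6Dy^2,\qquad K=\tfrac54(1-2D).
\end{equation}
For the second bound, the difference of the two sides is a quadratic in $u$ with leading coefficient $-1+\frac72D<0$. It equals $D(\frac34-\frac94D)\ge0$ at $u=0$ and $D(\frac38-\frac94D)\ge0$ at $u=1/2$.

\emph{The right side.} Since $a\le\frac25-3D$,
\[
\exp(a-D)-\exp(-D)\le a\int_0^1\exp\big(\theta(\tfrac25-3D)-D\big)\d\theta\le Ka.
\]
Indeed, the integral is convex in $D$. It is below $1.23$ at $D=0$ and below $0.88$ at $D=2/15$, where $K$ equals $5/4$ and $11/12$.

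By \eqref{eq:first} and \eqref{eq:second}, inequality \eqref{eq:goal} now follows from
\[
\frac{8D^2}{1+2D}+6D\Big(\frac2{15}-D\Big)\le D-\frac{D^2}2\le1-\exp(-D).
\]
For $D>0$ the first inequality is equivalent to $11D^2-2.1D+0.2\ge0$, and this quadratic has negative discriminant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ind}]
The case $n=1$ is Cantelli's inequality, so let $n\ge2$. Take the $X_i$ centred, and put $p=1/(1+b^2)$ and $Y_i=(X_i+1/b)/(b+1/b)$. Then $\E[Y_i]=p$ and $\E[Y_i^2]\le p$. Since $x=b-(n-1)/b$, the events $\{S_n\ge x\}$ and $\{\sum Y_i\ge1\}$ coincide. The condition $1-(1-p)^n\le0.1$ gives $p<0.052$ and $np<0.106$, so $np/(1-2p)^2<2/15$. Proposition \ref{prop:ber} gives the upper bound, with equality when the $Y_i$ are Bernoulli.
\end{proof}

For Theorem \ref{th:indS} we need to know that jumps smaller than the threshold are inefficient.

\begin{lemma}\label{lem:rad}
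Let $\Sigma=\sum_ia_i\varepsilon_i$, where the $\varepsilon_i$ are independent random signs and $0\le a_i<1$. Put $t=\sum_ia_i^2$ and $\kappa=\sum_{i<j}a_i^2a_j^2$. Then $\p(|\Sigma|\ge1)\le\frac23t+4\kappa$.
\end{lemma}

\begin{proof}
The variable $\Sigma^2$ has mean $t$ and variance $4\kappa$. If $t\le2/3$, use $\p(|\Sigma|\ge1)\le\E[\Sigma^4]=t^2+4\kappa$.

Let $t>2/3$. Let $a_1$ be the largest coefficient and $\Sigma'=\Sigma-a_1\varepsilon_1$. If $|\Sigma'|<1$, at least one value of $\varepsilon_1$ gives $|\Sigma|<1$. Also $2\kappa\ge t(t-a_1^2)$. Hence
\[
\p(|\Sigma|\ge1)\le\tfrac12+\tfrac12\p(|\Sigma'|\ge1)\le\tfrac12+\tfrac12(t-a_1^2)\le\tfrac12+\tfrac32\kappa.
\]
This suffices if $\kappa\ge(3-4t)/15$. Otherwise $t<3/4$, and $4\kappa\le\frac45(1-t)^2$ because $3-4t\le3(1-t)^2$. Cantelli's inequality for $\Sigma^2$ then gives $\p(|\Sigma|\ge1)\le4/9\le\frac23t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:indS}]
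Centre the variables and divide them by $x$. Then $\E[X_i^2]\le p:=x^{-2}$ and $np\le1/9$. Let $\xi_i=\mathrm{sign}(X_i)\id_{\{|X_i|\ge1\}}$, $W=\sum\xi_i$, $N=\sum|\xi_i|$ and $q_i=\p(\xi_i\ne0)\le p$. Fourier inversion gives
\[
\p(W=0)=L(q_1,\dots,q_n):=\frac1\pi\int_0^\pi\prod_i\big(1-q_i(1-\cos t)\big)\d t.
\]
By symmetry it suffices to show $\p(|S_n|<1)\ge L(p,\dots,p)$. The lazy walk in the theorem attains this bound. Put
\[
q=\sum_iq_i,\qquad d=np-q,\qquad v=\sum_i\E[X_i^2\id_{\{|X_i|<1\}}],\qquad o=\sum_i\E[(X_i^2-1)_+],
\]
so that $v+o\le d$.

On $[0,p]^n$ we have $-\partial_iL(r)\ge1-\frac32\sum_jr_j$, since $1-\cos t$ and its square have averages $1$ and $3/2$. Integrating along a segment gives
\begin{equation}\label{eq:gain}
\p(W=0)-L(p,\dots,p)\ge d\,(1-\tfrac32q-\tfrac34d).
\end{equation}

We next bound $\p(W=0,|S_n|\ge1)$, conditioning on all the $|X_i|$. By Lemma \ref{lem:rad} and independence,
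\[
\p(N=0,|S_n|\ge1)\le\tfrac23v+2v^2.
\]
If $N\ge2$, the event $W=0$ has conditional probability at most $1/2$, and on it $S_n=\sum_i(X_i-\xi_i)$. Given $W=0$, the signs of the large variables have mean zero and pairwise covariance $-1/(N-1)$. They multiply the nonnegative numbers $|X_i|-1$, and the other signs remain independent. So the conditional second moment of $S_n$ is at most $\sum_i(X_i-\xi_i)^2$. For a large variable, $(X_i-\xi_i)^2\le X_i^2-1$. The event $N\ge2$ requires two other large variables if $X_i$ is small, and one if $X_i$ is large. Therefore
\[
\p(N\ge2,W=0,|S_n|\ge1)\le\tfrac12\E\Big[\id_{\{N\ge2\}}\sum_i(X_i-\xi_i)^2\Big]\le\tfrac14q^2v+\tfrac12qo.
\]
In total, $\p(W=0,|S_n|\ge1)\le d(\frac23+2d+\frac14q^2)$. This is at most the right side of \eqref{eq:gain}, because $\frac{11}4d+\frac32q+\frac14q^2\le\frac{11}4np<\frac13$.
\end{proof}

\subsection{Unimodal data}

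The next lemma is the usual Hoffmann-J{\o}rgensen argument \cite{HJ}.

\begin{lemma}\label{lem:hj}
Let $Z_1,\dots,Z_n$ be martingale differences whose conditional variances are bounded by constants with sum $v$. For $t>2\epsilon>0$,
\[
\p\Big(\sum_iZ_i\ge t\Big)\le\sum_i\p(Z_i\ge t-2\epsilon)+\frac{v^2}{\epsilon^4}.
\]
\end{lemma}

\begin{proof}
Suppose all $Z_i<t-2\epsilon$. When the partial sums first reach $\epsilon$, they are below $t-\epsilon$, so they must then rise by another $\epsilon$. By Kolmogorov's inequality, each of the two rises has conditional probability at most $v/\epsilon^2$.
\end{proof}

We also use Khinchine's theorem \cite{DJ}. A unimodal law with mode $M$ is a mixture of uniform laws on intervals, possibly degenerate, with one endpoint at $M$. Consequently its mean is within $\sqrt3$ standard deviations of $M$. A symmetric unimodal law is a mixture of uniform laws on intervals with a common centre.

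\begin{proof}[Proof of Theorem \ref{th:indU}]
We first treat $H_{\rm U}$. Centre the variables and divide them by $x$. Their laws $\mu_i$ then have variance at most $\delta=x^{-2}$. Put $s=n\delta$ and $F(\mu_1,\dots,\mu_n)=\p(S_n\ge1)$. All implied constants are absolute, and $s$ is assumed small enough. Let
\[
J=[5/4,7/4],\qquad f(r)=3(r-1)/r^3.
\]
Then $f(3/2)=4/9$, $f<0.42$ on $(0,\infty)\setminus J$, and $f''(r)=18(r-2)/r^5<0$ on $J$.

Call an interval $[M,r]$ \emph{long} if $|M|\le1/4$ and $r\in J$. Let $T$ be a sum of one or more independent uniform variables on long intervals, and put $\psi(y)=\p(T+y\ge1)$. Then
\begin{equation}\label{eq:psi}
\psi\text{ is $1$-Lipschitz on }\R,\qquad\psi'\text{ is $1$-Lipschitz on }(-1/4,1/4).
\end{equation}
Indeed, for one summand $\psi$ is affine on that interval, and for more summands $T$ has a $1$-Lipschitz density.

Call a law \emph{reduced} if it is centred, has variance at most $\delta$, and is a mixture of one atom and uniform laws on long intervals. By Chebyshev's inequality the long components have total weight $O(\delta)$, so the atom lies at $O(\delta)$. Let $R$ be a sum of at most $n$ independent variables with reduced laws. Separating the event that all of them equal their atoms, we get
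\begin{equation}\label{eq:G}
G(y):=\p(R+y\ge1)=\pi_0\id_{\{y\ge t_0\}}+G_1(y),\qquad\pi_0=1+O(s),\quad t_0=1+O(s).
\end{equation}
By \eqref{eq:psi}, $G_1$ has supremum and Lipschitz constant $O(s)$ on $\R$, and $G_1'$ has Lipschitz constant $O(s)$ on $[-1/8,1/8]$.

\emph{Step 1: collapsing the other components costs little.} Write $\mu_i$ as a Khinchine mixture with mode $M_i=O(\sqrt\delta)$. Its long components have total weight $O(\delta)$. Let $W_i$ be independent, each with the normalized law of the remaining components. Then $W_i$ has mode $M_i$, mean $w_i=O(\delta)$ and variance $v_i=O(\delta)$, and $(M_i-w_i)^2\le3v_i$. Put $v=\sum v_i=O(s)$. Let $\mu_i'$ be the reduced law obtained by replacing $W_i$ with the constant $w_i$. We claim that
\begin{equation}\label{eq:collapse}
F(\mu_1,\dots,\mu_n)\le F(\mu_1',\dots,\mu_n')+(0.43+O(s))v.
\end{equation}

Consider a component $[M_i,r]$ of $W_i$ with $r>t:=1-3\epsilon$. Its probability of $[t,\infty)$, divided by its second moment about $w_i$, is
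\[
\frac{3(r-t)}{(r-w_i)^3-(M_i-w_i)^3}.
\]
Since $r\notin J$, this is at most $0.425$ for a small absolute $\epsilon$ and all small $s$. Hence $\p(W_i\ge t)\le0.425v_i$. As $\sum|w_i|=O(s)$, Lemma \ref{lem:hj} applied to $W_i-w_i$ gives
\[
\p\Big(\sum W_i\ge1\Big)\le0.425v+v^2/\epsilon^4\le0.43v.
\]
This bounds the contribution of the event that no long component is drawn. The complementary event has probability $O(s)$. On it, condition on the long components drawn. The sum $R'$ of the other variables has mean $m=O(s)$ and variance at most $v$. By \eqref{eq:psi},
\[
\psi(y)-\psi(m)-\psi'(m)(y-m)=O((y-m)^2)\quad\text{on }\R,
\]
so $\E[\psi(R')]-\psi(m)=O(v)$. This proves \eqref{eq:collapse}.

\emph{Step 2: reusing the freed variance gains more.} Fix $i$, and suppose the other coordinates have reduced laws. Then $F$ is the integral of a function $G$ of the form \eqref{eq:G} against the $i$th law. For $w=O(\delta)$ and a measure $\beta$ on $J$ of mass $O(\delta)$, define a unimodal law $\mu(w,\beta)$ by
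\begin{equation}\label{eq:mu}
\int\phi\d\mu(w,\beta)=\phi(w)+\int_J\int_w^r(\phi(y)-\phi(w))\d y\,\beta(\mathrm dr).
\end{equation}
The law $\mu_i'$ has the same form with $w=w_i$, except that the inner integral starts at $M_i$. For each of $\phi(y)=y$, $y^2$ and $G(y)$, moving this lower limit to $w_i$ changes the integral by $O(\delta v_i)$. The mean of $\mu(w,\beta)$ has derivative $1+O(\delta)$ in $w$. So a change of $O(\delta v_i)$ in $w$ restores mean zero, and it changes the other two integrals by $O(\delta v_i)$. The resulting law has variance at most $\delta-(1-O(\delta))v_i$.

Now add mass to $\beta$ at $3/2$, adjusting $w$ to keep the mean zero, until the variance equals $\delta$. Per unit of added mass, $w$ moves at rate $O(1)$. By \eqref{eq:G} and \eqref{eq:mu}, the variance grows at rate $9/8+O(\delta)$ and the integral of $G$ at rate $1/2+O(s)$. Compared with $\mu_i'$, the value of $F$ has therefore increased by at least $(4/9-O(s))v_i$.

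Next keep $w$ fixed and put $\tilde\beta(\mathrm dr)=(r-w)^2\beta(\mathrm dr)$. The mean and variance of $\mu(w,\beta)$ depend only on the mass and barycentre of $\tilde\beta$. The integral of $G$ is $G(w)+\int h\d\tilde\beta$, where
\[
h(r)=(r-w)^{-2}\int_w^r(G(y)-G(w))\d y.
\]
By \eqref{eq:G}, $h'$ is Lipschitz on $J$ and $h''(r)=2(r-3)/r^4+O(s)<0$ almost everywhere. By Jensen's inequality we may concentrate $\tilde\beta$ at its barycentre $r$. Solving the two moment equations shows that the resulting law $\nu_r$ has an atom at $w(r)$ and density $\beta(r)$ on $[w(r),r]$, where
\[
w(r)=\sqrt{r^2-3\delta}-r,\qquad\beta(r)=\frac{-2w(r)}{(r-w(r))^2}.
\]
This law is reduced, so we can repeat the step for $i=1,\dots,n$. Since $4/9>0.43$, the total gain covers the loss in \eqref{eq:collapse}. Hence $F(\mu_1,\dots,\mu_n)\le F(\nu_{r_1},\dots,\nu_{r_n})$ for some $r_1,\dots,r_n\in J$.

\emph{Step 3: the endpoints are equal.} Fix all but two endpoints, say $r_1$ and $r_2$, and let $G$ correspond to the other coordinates. Write $w_j=w(r_j)$, $\beta_j=\beta(r_j)$ and $q_j=\beta_j(r_j-w_j)$. Then
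\begin{align*}
F={}&(1-q_1)(1-q_2)G(w_1+w_2)+\beta_1\beta_2\int_{w_1}^{r_1}\!\!\int_{w_2}^{r_2}G(y+y')\d y'\d y\\
&+(1-q_2)\beta_1\int_{w_1}^{r_1}G(y+w_2)\d y+(1-q_1)\beta_2\int_{w_2}^{r_2}G(y+w_1)\d y.
\end{align*}
The following estimates hold for the functions and their derivatives of orders one and two, almost everywhere on $J^2$; all first derivatives are Lipschitz. We have $w_j=O(\delta)$, $q_j=O(\delta)$ and $\beta_j=3\delta/r_j^3+O(\delta^2)$. By \eqref{eq:G}, the first term of $F$ is $G(0)+O(\delta s)$. The second is $O(\delta^2)$, since $G$ is bounded and is integrated twice. The last two are $\delta f(r_1)+O(\delta s)$ and $\delta f(r_2)+O(\delta s)$.

Thus $F$ is strictly concave in $(r_1,r_2)$, and it is symmetric. A maximizer of $F$ on $J^n$ therefore has all coordinates equal. The law $\nu_r$ is a centred and rescaled version of $\xi U$, and all such laws with variance $\delta$ are allowed. This proves the first formula.

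\emph{The hypothesis $H_{\rm US}$.} Now call $[-r,r]$ long if $r\in J$. Statements \eqref{eq:psi} and \eqref{eq:G} are unchanged, and all modes and atoms are at zero. In Step 1 the ratio is $3(r-t)/(2r^3)$, so $0.43$ is replaced by $0.215$. In Step 2 the inner integral in \eqref{eq:mu} runs over $[-r,r]$, and no recentring is needed. The two growth rates are $9/4$ and $1/2+O(s)$, with ratio $2/9+O(s)>0.22$. The only constraint on $\beta$ is the value of $\int r^3\d\beta$, so $\beta$ can be concentrated at a maximizer on $J$ of $r^{-3}\int_{-r}^r(G(y)-G(0))\d y$. Step 3 applies with $w_j=0$, $\beta_j=3\delta/(2r_j^3)$, $q_j=2r_j\beta_j$, lower limits $-r_j$, and $f/2$ in place of $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asy}]
Let $c$ be $4/9$ or $2/9$, as appropriate. By Proposition \ref{prop:one}, each centred increment is at least $y\ge2$ with conditional probability at most $c/y^2$. For large $z$, Lemma \ref{lem:hj} with $v=n$ and $\epsilon=z^{3/4}\sqrt n$ gives the upper bound $cz^{-2}(1-2z^{-1/4})^{-2}+z^{-3}$. For the lower bound, take $q=4/(3x^2)$ in the sums of Theorem \ref{th:indU}. The term $k=1$ alone equals $cz^{-2}(1+O(z^{-2}))$.
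\end{proof}

\subsection{Dependent data without unimodality}

\begin{proof}[Proof of Theorem \ref{th:dep}]
Let $t=n/x$. Under $H$, the process $(S_k+t)_+^2+n-k$ is a nonnegative supermartingale. Ville's inequality gives
\[
Q\Big(\max_{k\le n}S_k\ge x\Big)\le\frac{t^2+n}{(x+t)^2}=\frac n{n+x^2}.
\]
For equality, put $c=(x-t)/2$. Let $(M_k)$ be the martingale with $M_0=-c$ and $M_k\in\{\pm\sqrt{c^2+k}\}$. Each increment has conditional variance one. With $S_k=M_k+c$ we get $S_n\in\{x,-t\}$, so $Q(S_n=x)=t/(x+t)=n/(n+x^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:depS}]
Centre the increments and divide them by $x$. Their conditional variances are then at most $\delta=x^{-2}$, and $s=n\delta\le1/49$. For $k\le n$ and $y\ge1/4$, put
\[
g_k(y)=\sum_{j=1}^k(-1)^{j-1}\binom kjc_j\Big(\frac\delta{y^2}\Big)^j,\qquad\Delta_k(y)=1+g_k(2y)-2g_k(y).
\]
Pascal's rule and $c_{j+1}=c_j(1-4^{-j}/2)$ give
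\begin{equation}\label{eq:rec}
g_{k+1}(y)=g_k(y)+\frac\delta{2y^2}\Delta_k(y),\qquad g_0=0.
\end{equation}
This is the recursion for the success probability of bold play, so $V_n^{\rm S}(x)\ge g_n(1)$.

Write $w=k\delta/y^2\le16/49$. In the alternating sums for $g_k$, $g_k'$ and $g_k''$, consecutive terms have ratio at most $5w/3<1$ in absolute value. Hence $g_k$ is decreasing and
\begin{equation}\label{eq:g}
\frac w2-\frac{w^2}4\le g_k(y)\le\frac w2,\qquad0\le g_k''(y)\le\frac{3s}{y^4}.
\end{equation}
Let $\Theta(y)=\frac14(1-y)_+^2$ and
\[
\Psi_k(y)=\begin{cases}(1-2y_+)^2,&y<1/4,\\ g_k(y)+\Theta(y),&y\ge1/4.\end{cases}
\]
We show by induction on $k$ that, given any past, the probability of rising by at least $y$ within $k$ steps is at most $\Psi_k(y)$. Since $\Psi_n(1)=g_n(1)$, this proves the theorem. The cases $k=0$ and $y\le0$ are trivial.

\emph{The range $0<y<1/2$.} We use two direct bounds. The first is $w/(1+w)$, from the proof of Theorem \ref{th:dep}, where still $w=k\delta/y^2$. The second is $1-h_k(y)$, where $h_k(y)=y/\sqrt{y^2+3k\delta}$ for $y>0$ and $h_k(y)=0$ otherwise.

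The second bound follows by induction from $\E[h_k(y-X)]\ge h_{k+1}(y)$ for symmetric $X$ with variance at most $\delta$. To prove this inequality, truncate $X$ at $\pm y$, which can only decrease the left side. With $Z=y-X\ge0$, H\"older's inequality gives
\[
y=\E\big[h_k(Z)^{2/3}(Z^3+3k\delta Z)^{1/3}\big]\le\E[h_k(Z)]^{2/3}\big(y^3+3(k+1)\delta y\big)^{1/3},
\]
as required. We now compare the two bounds with $\Psi_k$.
\begin{itemize}
\item For $y\le1/7$ we have $y(1-y)^2\le\frac3{49}(2-y)$, by monotonicity from $y=1/7$. Hence $16(1-y)^2(y^2+\frac3{49})\le\frac{48}{49}$, which gives $1-h_k(y)\le(1-2y)^2$.
\item On $[1/7,1/4]$ the function $49y(1-2y)^2-4(1-y)$ is concave, and it is positive at both ends. This gives $w/(1+w)\le1/(1+49y^2)\le(1-2y)^2$.
\item On $[1/4,1/2)$ it suffices, by \eqref{eq:g}, that $\varphi(w):=\frac w{1+w}-\frac w2+\frac{w^2}4\le\Theta(y)$. The function $\varphi$ increases on $[0,16/49]$. For $y\le1/3$, we have $\varphi(w)\le\varphi(16/49)<1/9\le\Theta(y)$. For $y\ge1/3$, we have $\varphi(w)\le w/2\le1/(98y^2)\le\Theta(y)$.
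\end{itemize}

\emph{The range $y\ge1/2$.} Condition on the first increment. By its symmetry and \eqref{eq:rec}, the induction step follows from
\begin{equation}\label{eq:bell}
\Psi_k(y-r)+\Psi_k(y+r)-2\Psi_k(y)\le\frac{r^2}{y^2}\Delta_k(y)\qquad\text{for all }r\ge0.
\end{equation}
Note that $\Delta_k(y)\ge1-4s$ by \eqref{eq:g}.

Suppose first that $r\le y-1/4$. Then $y^2-r^2\ge3y/8$. By \eqref{eq:g}, the second difference of $g_k$ is at most that of $s/(2y^2)$, which is
\[
\frac{r^2}{y^2}\,s\Big(\frac{2y^2}{(y^2-r^2)^2}+\frac1{y^2-r^2}\Big)\le\frac{r^2}{y^2}\cdot\frac{176}9s.
\]
The second difference of $\Theta$ is at most $r^2/(2y^2)$. For $y\le1$ this follows from $\Theta''\le1/2$, and for $y\ge1$ from $1-y+r\le r/y$. Since $\frac{176}9s+\frac12\le1-4s$, inequality \eqref{eq:bell} holds.

Suppose next that $y-1/4<r\le y$, and put $\rho=r/y$. Then $\Psi_k(y-r)\le\rho^2$ and $\Theta(y+r)\le2\Theta(y)$. By convexity and monotonicity of $g_k$,
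\[
g_k(y+r)-2g_k(y)-\rho^2\big(g_k(2y)-2g_k(y)\big)\le(1-\rho)\big(\rho g_k(2y)-(1+2\rho)g_k(y)\big)\le0.
\]
Adding these inequalities gives \eqref{eq:bell}. Finally, for $r\ge y$ the left side of \eqref{eq:bell} decreases in $r$ and the right side increases.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ben} V. Bentkus. On Hoeffding's inequalities. \emph{Ann. Probab.} 32 (2004), 1650--1673.
\bibitem{BRZ} Z. W. Birnbaum, J. Raymond and H. S. Zuckerman. A generalization of Tshebyshev's inequality to two dimensions. \emph{Ann. Math. Statist.} 18 (1947), 70--79.
\bibitem{CSW} C. Chi, S. Sun and Y. Wang. A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables. arXiv:2610.16203, 2026.
\bibitem{Cl} E. Clerico. Sequential testing of conditionally constrained hypotheses. arXiv:2606.06769, 2026.
\bibitem{DJ} S. Dharmadhikari and K. Joag-Dev. \emph{Unimodality, Convexity, and Applications}. Academic Press, 1988.
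\bibitem{DS} L. E. Dubins and L. J. Savage. \emph{How to Gamble If You Must}. McGraw-Hill, 1965.
\bibitem{Dz} D. Dzindzalieta. Random walks maximizing the probability to visit an interval. arXiv:1305.6735, 2013.
\bibitem{FJW} Y. Fan, Z. Jiao and R. Wang. Testing mean and variance by e-processes. arXiv:2301.12480, 2023.
\bibitem{HS} W. Hoeffding and S. S. Shrikhande. Bounds for the distribution function of a sum of independent, identically distributed random variables. \emph{Ann. Math. Statist.} 26 (1955), 439--449.
\bibitem{HJ} J. Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52 (1974), 159--186.
\bibitem{LRR} M. Larsson, A. Ramdas and J. Ruf. Testing hypotheses generated by constraints. arXiv:2504.02974, 2025.
\bibitem{LP} Z. Li and A. Prokhorov. Improved semi-parametric bounds for tail probability and expected loss: theory and applications. arXiv:2404.02400, 2024.
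\bibitem{Ling} Z. Ling. On Samuels' conjecture. arXiv:2608.18392, 2026.
\bibitem{Mar} A. W. Marshall. A one-sided analog of Kolmogorov's inequality. \emph{Ann. Math. Statist.} 31 (1960), 483--487.
\bibitem{Pin} I. Pinelis. On the Bennett--Hoeffding inequality. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 15--27.
\bibitem{Sam} S. M. Samuels. On a Chebyshev-type inequality for sums of independent random variables. \emph{Ann. Math. Statist.} 37 (1966), 248--259.
\end{thebibliography}

\end{document}
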